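# A short proof of Urban's theorem on the Eisenstein-Klingen ideal

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Since Ribet's converse to Herbrand's theorem [13], congruences between Eisenstein series and cusp forms have been used to bound Selmer groups from below. Mazur and Wiles ([12], [23]) made the method quantitative for $GL_2$. Urban [19] carried it over to $GSp_4$, where the Klingen Eisenstein series govern the twisted adjoint representation of an elliptic modular form. The purpose of this article is to give a short proof of his theorem.

Let $p$ be an odd prime and $\mathcal F$ an $\mathbf I$-adic ordinary cuspidal eigenform with Galois representation $\rho_{\mathcal F}$. Let $\tilde\eta$ be the cyclotomic deformation, in a variable $S$, of a Dirichlet character $\eta$. The Eisenstein-Klingen ideal $Eis(\mathcal F,\eta)\subset\mathbf I[[S]]$ measures the congruences between ordinary Siegel cusp forms and the eigenvalues of $\rho_{\mathcal F}\oplus(\rho_{\mathcal F}\otimes\tilde\eta)$. Let $X$ be the Pontryagin dual of the Selmer group of $ad^0(\rho_{\mathcal F})\otimes\tilde\eta^{-1}$.

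**Theorem 0.1** *Under the hypotheses of [19], recalled in Theorem 3.2, and away from the two divisors excluded there,*
$$\mathrm{Fitt}(X)\subset Eis(\mathcal F,\eta).$$
*In particular, if $X$ is torsion, the Eisenstein ideal divides its characteristic ideal away from these divisors.*

Theorem 3.2 also treats the quotients of $\mathbf I[[S]]$, and so gives Theorem 3.5 of [19]. The statement with Fitting ideals is suggested without proof at the end of §3.4 of that paper.

Urban's proof has three parts. He attaches Galois representations to the components of the Hecke algebra. He proves them irreducible, by the modularity lifting theorem of Wiles, Taylor and Diamond and the theory of CAP representations. Finally he finds a lattice with block triangular reduction, by Hensel's lemma, an induction on the powers of the maximal ideal and Carayol's theorem; separate computations then give the trace of the cocycle and its behaviour at $p$.

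Today the third part can be replaced by the generalized matrix algebras of Bellaïche and Chenevier [2], or by the lattice construction of Skinner and Urban [15]. Both pass through lifted idempotents and a decomposition into blocks, and irreducibility remains a separate input. For recent work in the symplectic case see [3] (Klingen congruences modulo a prime), [8] (Yoshida families) and [17] (symplectic lattices, through buildings).

Our proof uses the single function $g\mapsto\langle v,gv\rangle$, where $v$ is the first vector of the ordinary flag and $\langle\ ,\ \rangle$ is the invariant bilinear form. Let $B$ be the Hecke module spanned by its values. There are two things to see.

* Modulo the Eisenstein ideal, the Galois module generated by $v$ maps onto $\rho_{\mathcal F}\otimes\tilde\eta$ with isotropic kernel. This follows from the Cayley-Hamilton theorem. For a section $s$, the formula $\langle sw,(gsg^{-1}-s)w'\rangle$ then defines a cocycle. Its symmetry, its restriction to inertia and its non-triviality can be read from the formula.
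* The module $B$ is faithful. This can be checked on cusp forms of very large weight, where it follows from Hecke's trivial bound at one prime.

No irreducibility theorem or modularity lifting theorem is needed, and no idempotent is lifted. The only four-dimensional representation we use is the product of those of classical cusp forms.

The proof of Theorem 0.1 consists of Section 1, Lemma 2.1, Lemma 3.1 and §3.4. The other cases follow by base change of Fitting ideals. For them, §2.3 compares two definitions of the specialized Eisenstein ideal, using known vanishing results. The classification of CAP representations is quoted there, and only for parallel weights.

Several ingredients are borrowed. A cyclic lattice, the form on it and the ordinary vector all occur, in separate steps, in [19]. The use of the Fitting ideal of a faithful module, and of an element of inertia to separate the constituents, goes back to [12] and [23]. The involution of the group algebra is used in [2], and specialization of Fitting ideals in [15]. Testing reducibility against the size of Hecke eigenvalues is Ribet's argument [13].

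## 1 Cocycles attached to an ordinary vector

### 1.1 Statement

Let $\mathcal R$ be a complete noetherian local ring with finite residue field, $G$ a profinite group and $I$ a subgroup of $G$. Let $V=\mathcal Rw_1\oplus\mathcal Rw_2$ be a continuous, residually absolutely irreducible representation of $G$ with determinant $\delta$, on which $I$ acts by $\left(\begin{smallmatrix}\delta&*\\0&1\end{smallmatrix}\right)$. Let $\psi:G\to\mathcal R^\times$ be a continuous character, and let $U=V\otimes\psi$ be the same module with the twisted action. Fix $\sigma\in I$ and put
$$\Delta=(\delta(\sigma)-1)(\psi(\sigma)-1)(\delta\psi(\sigma)-1).$$

Let $\mathbb T$ be a finite commutative $\mathcal R$-algebra and $J$ an ideal such that $\mathcal R\to\mathbb T/J$ is onto, with kernel $E$. Let $F\supset\mathbb T$ be a commutative ring in which $\Delta$ is invertible.

**Theorem 1.1** *Let $\rho$ be a representation of $G$ on $F^4$, let $\langle\ ,\ \rangle$ be a bilinear form on $F^4$, and let $v$ be the first basis vector. Assume the following.*

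(i) *The characteristic polynomial of $\rho(g)$ lies in $\mathbb T[X]$ and is congruent modulo $J$ to that of $g$ on $V\oplus U$.*

(ii) *$\rho(g)$ multiplies the form by $\nu(g)$, where $\nu:G\to\mathbb T^\times$ is a character congruent to $\delta\psi$ modulo $J$ and equal to $\delta\psi$ on $I$.*

(iii) *$\rho|_I$ is upper triangular with diagonal $(\delta\psi,\delta,\psi,1)$.*

(iv) *The $\mathbb T$-module $B\subset F$ spanned by the $\langle v,gv\rangle$ is finitely generated and faithful, and $g\mapsto\langle v,gv\rangle$ is a continuous map to $B$.*

*Then there are a finitely generated $\mathcal R$-module $\mathcal N$ and a continuous cocycle $c:G\to \mathrm{End}(V)\otimes\psi^{-1}\otimes\mathcal N$ such that:*

1. *$\mathrm{Fitt}_{\mathcal R}(\mathcal N)[1/\Delta]\subset E[1/\Delta]$.*
2. *For $\tau\in I$, the matrix $c_\tau$ has the form $\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)$.*
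3. *If the form is alternating, $c$ has trace zero.*
4. *A fixed power of $\Delta$ kills every $\mathcal R$-linear map $f:\mathcal N\to D$ for which $f\circ c$ is a coboundary.*

### 1.2 An isotropic submodule

A prime denotes inversion of $\Delta$, so that $\mathbb T'$ and $B'$ lie in $F$. Put $\bar V=V\otimes\mathbb T'/J'$ and $\bar U=U\otimes\mathbb T'/J'$. We use three standard facts.

First, $\mathcal R[G]\to \mathrm{End}(U)$ is onto, by Burnside's theorem and Nakayama's lemma.

Second, the characteristic polynomial of any $x\in\mathbb T'[G]$ on $F^4$ lies in $\mathbb T'[X]$ and reduces to that of $x$ on $\bar V\oplus\bar U$. Indeed, for $x=\sum a_ig_i$, its coefficients are universal integral polynomials in the $a_i$ and in the coefficients of the characteristic polynomials of words in the $g_i$ (Amitsur [1]). When $6$ is invertible, Newton's identities suffice.

Third, $g^*=\nu(g)g^{-1}$ extends to a $\mathbb T'$-linear anti-involution of $\mathbb T'[G]$, and $\langle x\mu,\mu'\rangle=\langle\mu,x^*\mu'\rangle$ for $\mu,\mu'\in F^4$. The matrix of $x^*$ on $\bar V$ is the adjugate of the matrix of $x$ on $\bar U$, and likewise with $\bar V$ and $\bar U$ exchanged. This is clear for $x\in G$, and the adjugate of a $2\times2$ matrix depends linearly on it.

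Let $M=\mathbb T'[G]v\subset F^4$. Since $\langle xv,yv\rangle=\langle v,x^*yv\rangle$, the form on $M$ takes values in $B'$. Put
$$e=\frac{(\sigma-\delta(\sigma))(\sigma-\psi(\sigma))(\sigma-1)}{\delta\psi(\sigma)\,\Delta}\in\mathcal R'[G].$$
The denominator is the value of the numerator, as a polynomial in $\sigma$, at $\delta\psi(\sigma)$. By triangularity, $e$ projects $F^4$ onto the line through $v$, projects $U'$ onto the line through $w_1$, and kills $V'$.

**Lemma 1.1** *There is a surjective $\mathbb T'[G]$-linear map $pr:M\to\bar U$ with $pr(v)=w_1$. Its kernel $M_0$ satisfies $eM_0\subset J'v$.*

**Proof:** For $x\in\mathbb T'[G]$ let $a(x)=\mathrm{tr}\,\rho(ex)\in\mathbb T'$. As $e$ kills $\bar V$, the element $a(x)$ reduces to the trace of $ex$ on $\bar U$. On both $F^4$ and $\bar U$, the image of $ex$ lies in the line through the first basis vector. Hence
$$exv=a(x)v,\qquad exw_1=a(x)w_1\ \text{ in }\bar U.$$
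If $xv=0$, then $a(yx)=0$ for all $y$, so $eyxw_1=0$ for all $y$. Since $y$ can act as any endomorphism of $\bar U$, we get $xw_1=0$. So $pr(xv)=xw_1$ is well defined, and it is onto. If $xw_1=0$, the second formula gives $a(x)\in J'$ and the first gives $exv\in J'v$. ∎

**Lemma 1.2** *$\langle M_0,M_0\rangle\subset J'B'$.*

**Proof:** Let $x_i,y_i\in\mathcal R[G]$ act on $U$ as the matrix units $E_{i1},E_{1i}$. Then $z=x_1ey_1+x_2ey_2$ acts as $1$ on $\bar U$ and as $0$ on $\bar V$. By Lemma 1.1, $zM_0\subset J'M$.

The element $z+z^*$ acts as $1$ on $\bar V\oplus\bar U$, so its determinant $d$ on $F^4$ lies in $1+J'$. By the Cayley-Hamilton theorem there is $y\in\mathbb T'[G]$ such that $(z+z^*)y$ acts on $F^4$ as $d$. For $\mu,\mu'\in M_0$ we get, modulo $J'B'$,
$$\langle\mu,\mu'\rangle\equiv d\langle\mu,\mu'\rangle=\langle\mu,zy\mu'\rangle+\langle z\mu,y\mu'\rangle\equiv0.\qquad∎$$

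### 1.3 Proof of Theorem 1.1

For an $\mathcal R$-module $D$, identify $Y\in \mathrm{End}(V)\otimes\psi^{-1}\otimes D$ with the $D$-valued bilinear form $b(w,w')=\det(w,Yw')$ on $U$. The action of $G$ becomes
$$(g\cdot b)(w,w')=\delta\psi(g)\,b(g^{-1}w,g^{-1}w').$$
The matrix $Y$ has trace zero exactly when $b$ is symmetric. It is strictly upper triangular exactly when $b(w_1,\cdot)=b(\cdot,w_1)=0$.

**The cocycle.** The operator $\sigma-1$ is invertible on $\bar U$ and on $\mathbb T'v$. So the natural map $U\to\bar U$ lifts through $pr$ to an $\mathcal R$-linear map $s:U\to(\sigma-1)M$ with $sw_1=v$. By (ii) and (iii), $\langle v,\tau\mu\rangle=\langle v,\mu\rangle$ for $\tau\in I$ and $\mu\in M$. Consequently
$$\langle v,\tau sw\rangle=\langle v,sw\rangle=0\qquad(\tau\in I,\ w\in U).\tag{1}$$
The map $d_g=gsg^{-1}-s$ sends $U$ into $M_0$. Define
$$c_g(w,w')=\langle sw,d_gw'\rangle\in B'/J'B'.$$
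By Lemma 1.2, we may replace $sw$ here by any other lift of $w$. In particular $g^{-1}sw$ may replace $sg^{-1}w$, so
$$\langle sw,gd_hg^{-1}w'\rangle=\nu(g)\langle g^{-1}sw,d_hg^{-1}w'\rangle\equiv(g\cdot c_h)(w,w').$$
Since $d_{gh}=d_g+gd_hg^{-1}$, it follows that $c_{gh}=c_g+g\cdot c_h$.

Write $sw_i=t_iv$ with $t_i\in\mathbb T'[G]$. By (iv), the four functions $\langle sw_i,gsw_j\rangle=\langle v,t_i^*gt_jv\rangle$ map $G$ continuously to $\Delta^{-k}B$ for some $k$. Let $\mathcal N$ be the image of $\Delta^{-k}B$ in $B'/J'B'$. Then $c$ is a continuous cocycle with coefficients in $\mathcal N$.

**Assertion 1.** The Fitting ideal of a module is contained in its annihilator and commutes with base change. Thus $\mathrm{Fitt}_{\mathbb T}(B)=0$, and then $\mathrm{Fitt}_{\mathcal R/E}(B/JB)=0$, which means $\mathrm{Fitt}_{\mathcal R}(B/JB)\subset E$. Finally $\mathcal N'=(B/JB)'$.

**Assertion 2.** An element $\tau\in I$ multiplies both $w_1\in U$ and $v$ by $\delta\psi(\tau)$. So $d_\tau w_1=0$ and $c_\tau(\cdot,w_1)=0$. By (1), $c_\tau(w_1,\cdot)=0$.

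**Assertion 3.** If the form is alternating, $sU$ is isotropic by (1). Hence so is $gsU=(s+d_g)U$. Expanding and using Lemma 1.2,
$$0=\langle(s+d_g)w,(s+d_g)w'\rangle\equiv c_g(w,w')-c_g(w',w).$$

**Assertion 4.** Suppose $f\circ c_g=g\cdot b-b$ for all $g$. By (1), $c_g(w_1,gw_1)$ is the class of $\langle v,gv\rangle$. Therefore
$$f(\langle v,gv\rangle)=b(\delta\psi(g)g^{-1}w_1,w_1)-b(w_1,gw_1).$$
The matrix of $\delta\psi(g)g^{-1}$ on $U$ is the adjugate of that of $g$ on $V$. So the right side is a linear function of the matrix of $g$ on $V\oplus U$. Hence $f(\langle v,xv\rangle)=0$ whenever $x\in\mathcal R[G]$ kills $V\oplus U$.

Take $x=q_U(\sigma)\,g\,q_V(\sigma)$, where $q_U$ and $q_V$ are the characteristic polynomials of $\sigma$ on $U$ and $V$. Then
$$\langle v,xv\rangle=q_U(1)\,q_V(\delta\psi(\sigma))\,\langle v,gv\rangle,$$
and each of the two scalars divides $\Delta$. The classes of the $\langle v,gv\rangle$ span $\Delta^k\mathcal N$ over $\mathcal R$, because $\mathcal R\to\mathbb T/J$ is onto. So $\Delta^{k+2}f=0$. ∎

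## 2 The ordinary Hecke algebra and its Eisenstein ideal

### 2.1 Notations

We keep the setting of [19]. Let $O$ be the ring of integers of a finite extension $K$ of $\mathbf Q_p$, and let $\mathbf I$ be a domain, finite and flat over $O[[T]]$. Let $\mathcal F$ have tame level $N$ and nebentypus $\epsilon$, and let $\eta$ be a Dirichlet character modulo $Np$. Write $\epsilon_p,\eta_p$ for their components at $p$, $\omega$ for the Teichmüller character and $\chi_p$ for the cyclotomic character. Fix a topological generator $u$ of $1+p\mathbf Z_p$. Let $[\,\cdot\,]_S$ be the character of $\mathbf Z_p^\times$ that is trivial on roots of unity and sends $u$ to $1+S$.

From now on $\mathcal R=\mathbf I[[S]]$, $G$ is the Galois group of the maximal extension of $\mathbf Q$ unramified outside $Np\infty$, and $I$ is an inertia group at $p$. We take
$$V=\rho_{\mathcal F}\otimes_{\mathbf I}\mathcal R,\qquad\delta=\epsilon\chi_p^{-1}[\chi_p]_T,\qquad\psi=\tilde\eta=\eta[\chi_p]_S.$$
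The following standing assumptions of [19] remain in force.

(**Irr** $\mathcal F$) *$\rho_{\mathcal F}$ is residually absolutely irreducible.*

(**Reg** $\mathcal F$) *$\epsilon_p\ne\omega$.*

Since $\mathcal F$ is ordinary, $V$ then has a basis as in §1.1. Choose $\sigma\in I$ with $\chi_p(\sigma)=\zeta u$, where $\zeta$ generates $\mu_{p-1}$. Then
$$\delta(\sigma)=(\epsilon_p\omega^{-1})(\zeta)\,u^{-1}(1+T),\qquad\psi(\sigma)=\eta_p(\zeta)(1+S).$$
So, up to a unit, $\Delta$ is the product of the following factors:
$$S\ \text{ if }\eta_p=1,\qquad(1+S)(1+T)-u\ \text{ if }\eta_p\epsilon_p\omega^{-1}=1.\tag{2}$$

Let $Y_r$ be the Siegel threefold of level $U_1(Np^r)$, and $L_{m,n}$ the local system of highest weight $(m,n)$ with coefficients in $\bar{\mathbf Q}_p$. The abstract Hecke algebra is generated by the operators $T_\ell,R_\ell,S_\ell$ for $\ell\nmid Np$ and by the diagonal torus $(\mathbf Z_p^\times)^2$ of $Sp_4(\mathbf Z_p)$. Put
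$$\mathcal Q_\ell=X^4-T_\ell X^3+\ell(R_\ell+(1+\ell^2)S_\ell)X^2-\ell^3T_\ell S_\ell X+\ell^6S_\ell^2.$$
The Eisenstein-Klingen character $\lambda$ of this algebra takes values in $\mathcal R$ and is given by
$$\lambda(\mathcal Q_\ell)=\det(X-Frob_\ell\mid V\oplus U),\qquad\ell^3\lambda(S_\ell)=\delta\psi(Frob_\ell),\qquad\lambda(a,b)=\delta(a)a^{-2}\,\psi(b)b^{-1}.$$
In the last formula $\delta|_I$ and $\psi|_I$ are viewed as characters of $\mathbf Z_p^\times$ through $\chi_p$.

Let $\mathfrak m$ be the kernel of the residual character of $\lambda$. Let $\Lambda\cong O[[T_1,T_2]]$ be the corresponding local factor of $O[[(\mathbf Z_p^\times)^2]]$. Through $\lambda$, the ring $\mathcal R$ is finite and flat over $\Lambda$. A $\bar{\mathbf Q}_p$-point of a $\Lambda$-algebra has *weight $(m,n)$* if it induces the character $a^mb^n$ of the torus. At such a point of $\mathcal R$,
$$\delta|_I=\chi_p^{m+2},\qquad\psi|_I=\chi_p^{n+1}.\tag{3}$$

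Let $\mathbf V$ be the $\mathfrak m$-part of the Pontryagin dual of $\varinjlim_rH^3_!(Y_r,K/O)^{ord}$, and let $\mathbf h\subset \mathrm{End}_\Lambda(\mathbf V)$ be its Hecke algebra. For a surjection $\theta_A:\mathcal R\to A$ onto a domain, let $\mathbb T_A$ be $\mathbf h\otimes_\Lambda A$ modulo its $A$-torsion. Let $J_A\subset\mathbb T_A$ be generated by the elements $t\otimes1-1\otimes\theta_A\lambda(t)$. The Eisenstein ideal is
$$Eis_A(\mathcal F,\eta)=\ker(A\twoheadrightarrow\mathbb T_A/J_A).$$
In [19] one first passes to a local factor of $\mathbb T_A$, which does not change $\mathbb T_A/J_A$. For $A=\mathcal R$ we drop the subscripts.

### 2.2 Classical points

We quote the control theorem.

**Theorem 2.1** (Tilouine-Urban [18], §6 and Proposition 3.2) *The $\Lambda$-module $\mathbf V$ is finitely generated. Its fibre at a point of weight $(m,n)$ with $m>n>0$ is a semisimple Hecke module. The characters occurring in this fibre are systems of eigenvalues $\lambda_\pi$ of cuspidal representations $\pi$ of $GSp_4$ of cohomological weight $(m,n)$, unramified outside $N$ and ordinary at $p$.*

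A point $x:\mathbb T\to\bar{\mathbf Q}_p$ of weight $(m,n)$, with $m>n>0$, will be called *classical* if it is given on the Hecke operators by such a $\lambda_\pi$.

**Lemma 2.1** *For any $n_0\geq1$, an element of $\mathbb T$ which vanishes at all classical points with $n\ge n_0$ is zero.*

**Proof:** By flatness, $\mathbf h\otimes\mathcal R$ acts faithfully on $\mathbf V\otimes\mathcal R$. Choose $\xi\ne0$ in $\mathcal R$ such that $\mathbf V\otimes\mathcal R[1/\xi]$ is free. Then $\mathbb T$ is a ring of matrices over $\mathcal R[1/\xi]$. The points of $\mathcal R[1/\xi]$ of weight $(m,n)$ with $m>n\ge n_0$ are Zariski dense, since these weights are dense in $\mathrm{Spec}\,\Lambda$ and $\mathcal R$ is a domain finite over $\Lambda$. At each of them the given matrix is semisimple with all eigenvalues zero, by Theorem 2.1. So it is zero. ∎

### 2.3 Specialization of the Eisenstein ideal

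This paragraph is not used for Theorem 0.1. It is the only place where the following condition of [19] enters.

(**Arith** $A$) *$A$ has a $\bar{\mathbf Q}_p$-point inducing on the torus the product of a character of finite order and $a^mb^n$, with $m\ge n>0$.*

**Lemma 2.2** *If $m\ge n>0$ and $j\le2$, no system of eigenvalues in $H^j(Y_r,L_{m,n})$ belongs to $\mathfrak m$. The same holds for the transposed Hecke action.*

**Proof:** For $m>n$ the whole group vanishes [10]. For $m=n$ we quote the description of the cohomology by automorphic forms.

By Franke's spectral sequence [5], a system occurring in degree $j$ is induced from a discrete automorphic representation of a Levi subgroup, possibly $GSp_4$ itself, with cohomology in degree $j-i$. Here $i$ is the length of a Kostant representative whose Eisenstein parameter lies in the closed positive chamber. For the Klingen parabolic the lengths $0,1,2,3$ give the parameters $-m-2,\,-n-1,\,n+1,\,m+2$. So $i\ge2$, and cusp forms on its Levi subgroup contribute only for $j\ge3$.

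A discrete representation of $GSp_4$ with cohomology in degree at most $2$ is residual or CAP ([22], Chapter 1). Those attached to cusp forms on the Klingen Levi subgroup occur only for $n=0$ ([9], [16]).

All remaining systems are attached to the Siegel parabolic or to the Borel subgroup, and their Galois representations have a constituent of dimension one. By (**Irr** $\mathcal F$) and the Brauer-Nesbitt theorem, neither they nor their duals or twists reduce to the residual representation of $V\oplus U$. ∎

**Proposition 2.1** *If (**Arith** $A$) holds, then $\theta_A(Eis(\mathcal F,\eta))\subset Eis_A(\mathcal F,\eta)$.*

**Proof:** We use Hida's control theorem in its derived form ([11], §2.6; [14]). It says that the groups $\varprojlim_rH^j(Y_r,O)^{ord}_{\mathfrak m}$, formed with the transposed operators, are the cohomology of a perfect complex $C$ of $\Lambda$-modules. Moreover, at a point as in (**Arith** $A$), the $j$-th cohomology of the derived fibre of $C$ is a direct summand of $H^j(Y_r,L_{m,n})_{\mathfrak m}$ for large $r$.

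Let $\mathfrak q\subset\Lambda$ be the prime below the given point of $A$. By Lemma 2.2, a minimal free complex representing $C_{\mathfrak q}$ has no terms in degree at most $2$. So $H^3(C)_{\mathfrak q}$ is torsion-free. Poincaré duality embeds $\mathbf V$ in $H^3(C)$. Hence $\mathbf V_{\mathfrak q}$ and $\mathbf h_{\mathfrak q}$ are torsion-free, and $\mathbf h_{tors}$ is killed by an element of $\Lambda\setminus\mathfrak q$. This element is nonzero in $A$.

By flatness, the torsion of $\mathbf h\otimes\mathcal R$ is $\mathbf h_{tors}\otimes\mathcal R$, and it therefore maps to zero in $\mathbb T_A$. We obtain a map $\mathbb T/J\to\mathbb T_A/J_A$ compatible with $\theta_A$. ∎

## 3 Galois representations and Selmer groups

### 3.1 The representations attached to cusp forms

**Theorem 3.1** (Weissauer [21]) *Let $\pi$ be a cohomological cuspidal representation of $GSp_4$, unramified outside $Np$. There is a continuous semisimple representation $\rho_\pi:G\to GL_4(\bar{\mathbf Q}_p)$ such that $\rho_\pi(Frob_\ell)$ has characteristic polynomial $\lambda_\pi(\mathcal Q_\ell)$ for all $\ell\nmid Np$.*

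The central character of $\pi$ gives a character $\nu_\pi$ of $G$ with $\nu_\pi(Frob_\ell)=\ell^3\lambda_\pi(S_\ell)$. If $\pi$ has weight $(m,n)$ and is unramified at $p$, then $\nu_\pi|_I=\chi_p^{m+n+3}$. The roots of $\lambda_\pi(\mathcal Q_\ell)$ come in pairs with product $\nu_\pi(Frob_\ell)$, so $\rho_\pi\cong\rho_\pi^\vee\otimes\nu_\pi$. Thus $\rho_\pi$ carries a nondegenerate bilinear form with multiplier $\nu_\pi$.

The next two statements are Conjectures 3.1 and 3.2 of [19].

(**Ord**) *If $\pi$ has weight $(m,n)$ and is unramified and ordinary at $p$, then in some basis $\rho_\pi|_I$ is upper triangular with diagonal $(\chi_p^{m+n+3},\chi_p^{m+2},\chi_p^{n+1},1)$.*

(**Sp**) *The form on $\rho_\pi$ can be chosen alternating.*

Both have since been established for the representations we use (see [20], and [4], §2.7). We keep them as hypotheses, so that the proof does not depend on this later work.

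### 3.2 A consequence of Hecke's bound

**Lemma 3.1** *There is an integer $n_0$ with the following property. Let $\pi$ be unramified outside $N$, of weight $(m,n)$ with $n\ge n_0$, and let $v$ be the first vector of a basis as in (**Ord**). Then $\langle v,gv\rangle\ne0$ for some $g\in G$.*

**Proof:** Fix a prime $\ell\nmid Np$ and an isomorphism $\bar{\mathbf Q}_p\cong\mathbf C$, and put $\kappa=m+n+3$. By class field theory, a continuous character of $G$ equal to $\chi_p^k$ on $I$ is $\chi_p^k$ times a character of finite order. Its value at $Frob_\ell$ therefore has absolute value $\ell^k$. In particular $|\lambda_\pi(S_\ell)|=\ell^{\kappa-3}$.

On the unitary twist of $\pi$, a Hecke operator has norm at most its number of cosets. So $\lambda_\pi(T_\ell)\ell^{-\kappa/2}$ and $\lambda_\pi(R_\ell)\ell^{-\kappa}$ are bounded in terms of $\ell$ alone. Hence the roots of $\lambda_\pi(\mathcal Q_\ell)$ have absolute value at most $C_\ell\,\ell^{\kappa/2}$, with $C_\ell\ge1$ independent of $\pi$.

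Suppose that $\langle v,gv\rangle=0$ for all $g$. The span $W$ of $Gv$ is then totally isotropic, so its dimension $d$ is $1$ or $2$. The four characters in (**Ord**) are distinct, and $\chi_p^\kappa$ occurs in $W$. The trivial character does not, since it occurs in the quotient by $W$: the linear form $\langle v,\cdot\rangle$ is nonzero, $I$-invariant and zero on $W$. So $\det W$ equals $\chi_p^k$ on $I$, where $(d,k)$ is one of
$$(1,\kappa),\qquad(2,\kappa+m+2),\qquad(2,\kappa+n+1).$$
In each case $k-d\kappa/2\ge n+1$. The determinant of $Frob_\ell$ on $W$ is a product of $d$ roots, so $\ell^k\le C_\ell^d\,\ell^{d\kappa/2}$. Thus $\ell^{n+1}\le C_\ell^2$, which fails for large $n$. ∎

### 3.3 The Selmer groups and the main theorem

Let $\mathcal W=ad^0(V)\otimes\psi^{-1}$, and let $\mathcal W^+$ be its submodule of strictly upper triangular matrices. Write $A^*$ for the Pontryagin dual of $A$. The Selmer group of [19], which has no condition at the primes dividing $N$, is
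$$Sel_A=\ker\big(H^1(G,\mathcal W\otimes A^*)\to H^1(I,(\mathcal W/\mathcal W^+)\otimes A^*)\big).$$
Its Pontryagin dual $X_A$ is a finitely generated $A$-module. Let $L_p(\eta^{-1})$ be the Kubota-Leopoldt series of the character $\eta^{-1}$ modulo $Np$.

**Theorem 3.2** *Assume (**Irr** $\mathcal F$), (**Reg** $\mathcal F$) and (**Ord**). Assume also that (**Sp**) holds or that $L_p(\eta^{-1})$ is a unit of $O[[S]]$. Then, for every quotient domain $A$ of $\mathbf I[[S]]$,*
$$\mathrm{Fitt}_A(X_A)[1/\Delta]\subset\theta_A(Eis(\mathcal F,\eta))[1/\Delta].\tag{4}$$
*Suppose further that $A$ is a Krull ring satisfying (**Arith** $A$), and let $P$ be a prime of height one of $A$ such that*

(i) *$\theta_A(S)\notin P$ if $\eta_p$ is trivial,*

(ii) *$\theta_A((1+S)(1+T)-u)\notin P$ if $\eta_p\epsilon_p\omega^{-1}$ is trivial.*

*Then*
$$\mathrm{length}_{A_P}(X_A)_P\ \ge\ v_P(Eis_A(\mathcal F,\eta)).$$
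*In particular, if $X_A$ is torsion, $Eis_A(\mathcal F,\eta)$ divides its characteristic ideal in $A[1/\Delta]$.*

**Remarks:** a) Conditions (i) and (ii) say that $\psi$ and $\delta\psi$ are nontrivial on $I$ modulo $P$. This is the form in which the proof in [19] uses them. The printed statement there writes them as inequalities of ideals, such as $P\neq(\theta_A(S))$. It also omits the factor $\omega^{-1}$ in (ii), which is present in Corollary 3.2 of that paper.

b) As $\eta$ is a character modulo $Np$, the series $L_p(\eta^{-1})$ has no Euler factors at $N$. This matches the absence of local conditions at $N$.

c) The irreducibility of $\bar\rho_{\mathcal F}$ over the quadratic subfield of $\mathbf Q(\mu_p)$, needed in [19] for modularity lifting, is not required.

### 3.4 Proof of Theorem 3.2

We may assume $\mathbb T\ne0$. Let $F=\prod_x\bar{\mathbf Q}_p$, where $x$ runs over the classical points with $n\ge n_0$ and $n_0$ is given by Lemma 3.1. By Lemma 2.1, $\mathbb T\subset F$. By (3), $\Delta$ is invertible in $F$, since $\chi_p(\sigma)$ has infinite order. For each $x$ take the corresponding $\rho_\pi$ with its bilinear form, in a basis as in (**Ord**). Let $\rho$ on $F^4$ be their product, and let $\nu=(\nu_\pi)$.

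**The hypotheses of Theorem 1.1.** The ring $\mathbb T$ is compact, so it is closed in $F$ and carries the induced topology. The Chebotarev density theorem now shows that $\nu$ and the coefficients of the characteristic polynomial of $\rho$ are continuous functions to $\mathbb T$. They satisfy the congruences in (i) and (ii), because these hold on Frobenius elements. The rest of (ii), and (iii), follow from (3).

By Lemma 3.1, $B$ has nonzero image in every factor of $F$, so it is faithful.

For the rest of (iv), consider the matrix $(\mathrm{tr}\,\rho(gh))_{g,h\in G}$. Its minors of size $17$ vanish. The total ring of fractions of the reduced ring $\mathbb T$ is a finite product of fields. Over that ring, finitely many columns $h_1,\dots,h_r$ therefore span all the others. Hence the map
$$\rho(\mathbb T[G])\to\mathbb T^r,\qquad a\mapsto(\mathrm{tr}(a\rho(h_j)))_j$$
is injective: an element of its kernel has $\mathrm{tr}(a\rho(h))=0$ for all $h$, and is zero because each $\rho_\pi$ is semisimple. So $\rho(\mathbb T[G])$ is a finitely generated $\mathbb T$-module to which $G$ maps continuously. The same then holds for its image $B$ under $a\mapsto\langle v,av\rangle$.

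**The Selmer classes.** Let $\mathcal N$ and $c$ be given by Theorem 1.1, with $E=Eis(\mathcal F,\eta)$. As $p$ is odd, $\mathrm{End}(V)\otimes\psi^{-1}=\mathcal W\oplus\psi^{-1}$. By assertions 2 and 4, $f\mapsto[f\circ c]$ is a map
$$\mathrm{Hom}_{\mathcal R}(\mathcal N,A^*)\longrightarrow Sel_A\oplus H^1(G,A^*\otimes\psi^{-1})\tag{5}$$
whose kernel is killed by a power of $\Delta$. Under (**Sp**), its second component is zero by assertion 3.

Suppose instead that $L_p(\eta^{-1})$ is a unit, so that $\eta$ is even. By the theorem of Mazur and Wiles [12], the dual of $H^1(G,O[[S]]^*\otimes\psi^{-1})$ is a torsion module whose characteristic series is $L_p(\eta^{-1})$, up to a change of variable (see [7], §2, for the Euler factors). This dual has no nonzero finite submodule [6], so it is zero. The discrete $O[[S]]$-module $A^*$ embeds in a direct sum of copies of $O[[S]]^*$, with cokernel $D$, say. Then $H^1(G,A^*\otimes\psi^{-1})$ is a quotient of $H^0(G,D\otimes\psi^{-1})$, which is killed by $\psi(\sigma)-1$ and hence by $\Delta$.

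In both cases the kernel of the first component of (5) is killed by a power of $\Delta$. The source of (5) is the Pontryagin dual of $\mathcal N\otimes_{\mathcal R}A$. Dualizing gives a surjection
$$X_A[1/\Delta]\twoheadrightarrow(\mathcal N\otimes_{\mathcal R}A)[1/\Delta].$$
Assertion 1 and base change of Fitting ideals now give (4).

Finally, by (2), conditions (i) and (ii) mean that $\theta_A(\Delta)\notin P$. Over the discrete valuation ring $A_P$, the length of a finitely generated module, finite or not, is the valuation of its Fitting ideal. Therefore
$$\mathrm{length}_{A_P}(X_A)_P\ \ge\ v_P(\theta_A(Eis(\mathcal F,\eta)))\ \ge\ v_P(Eis_A(\mathcal F,\eta)).$$
The last step is trivial for $A=\mathbf I[[S]]$, and is Proposition 2.1 in general. ∎
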